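\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newenvironment{proof}[1][Proof]{\par\medskip\noindent{\bf #1.}}{\hfill $\Box$ \medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\cE{\mathcal{E}}
\def\Rc{\mathcal{R}_c}
\def\Rd{\mathcal{R}_d}
\def\hat{\widehat}
\def\cto{\rightsquigarrow}

\begin{document}

\title{\Large\bf Sensitivity convergence for multiscale stochastic reaction networks using a commutation identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the problem of approximating the parameter sensitivities of a multiscale stochastic reaction network by those of its hybrid limit, a \emph{Piecewise Deterministic Markov process} (PDMP). Gupta and Khammash showed that the sensitivities converge, and they split the limit into a continuous and a discrete contribution. We give short, self-contained proofs of both results. The generator of the network is a combination of finitely many difference operators. Its commutator with each of them is again such a combination, and the coefficients converge. Hence the differences that determine the sensitivity are given by a series that converges term by term. No coupling of perturbed trajectories is needed, and the convergence proof never differentiates the PDMP with respect to its initial state. We also show by an example that the compactness hypothesis of the convergence theorem cannot be taken in a merely asymptotic sense.
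\end{abstract}

\section{Introduction} \label{sec:intro}

Reactions inside a cell often involve so few molecules that their randomness matters \cite{Elowitz}, and they are then modeled by a continuous-time Markov chain (CTMC). Rate parameters are seldom known precisely, so one wants the derivative of an expected output with respect to a parameter $\theta$. This \emph{sensitivity} is usually estimated by simulation \cite{DA,GRK}, which is expensive when some reactions fire much more often than others. For such \emph{multiscale} networks there is a cheaper model. As a scaling parameter $N$ grows, the abundant species follow ordinary differential equations (ODEs) while the scarce ones keep jumping, and the CTMC converges to a \emph{Piecewise Deterministic Markov process} (PDMP) \cite{Davis,CDMR,KK}.

Convergence of the processes does not by itself give convergence of the sensitivities. That question was addressed by Gupta and Khammash, for quasi-stationary reductions in \cite{GK14} and for PDMP limits in \cite{GK}. The argument in \cite{GK} is the only earlier proof for PDMP limits that we know of, and it has four stages.\footnote{Our comments and theorem numbers refer to the arXiv version of \cite{GK}.} The first passes to the limit in an integral formula from \cite{GRK}. It relies on the convergence of the gradient of the expected output with respect to the initial state, which is stated there without proof. The second differentiates the PDMP in $\theta$, by analyzing the separation time of a split coupling \cite{DA} jump by jump. The third does the same for the initial state. The fourth matches the resulting expressions, using the fundamental matrix of the linearized ODE and second derivatives of the output function.

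Here we replace these stages with one identity. Attach to each reaction $j$ a scaled difference operator $D_j$. By the discrete product rule, the generator $\A$ of the scaled CTMC satisfies
\begin{align}
\label{commutation}
D_j \A = \A D_j + \sum_{k} B_{jk} D_k ,
\end{align}
where the $B_{jk}$ involve only shifts and difference quotients of the propensities. Although $\A$ and $D_j$ may grow with $N$, the $B_{jk}$ stay bounded and converge. So the differences of the expected output solve a closed linear system, and its series solution converges term by term. The variation of constants formula then shows in one step that the PDMP sensitivity exists and that it is the limit (Theorem \ref{thm:convergence}). The representation of this limit (Theorem \ref{thm:representation}) follows from the same linear system and Fubini's theorem. Only first derivatives occur, and no result of \cite{GK} or \cite{GRK} is used.

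The tools are not new. Relations like \eqref{commutation} are called \emph{intertwinings}. They are classical for diffusions, and the closest precedent for our argument is the work of Chafa\"{\i} and Joulin \cite{CJ} on birth-death processes (see also \cite{CD}). The series is the usual Dyson--Phillips expansion. For finite $N$, formula \eqref{sens_formula} below is the integral formula of \cite{GRK}. Our use of Fubini's theorem is a form of the adjoint method, which was applied to PDMP sensitivities in \cite{EMR}. What we add is the observation that an intertwining holds for every reaction network, up to the boundary of the orthant, and that it survives the multiscale limit.

One caveat concerns the statement. The compactness hypothesis of \cite{GK} is explained there as confinement of the dynamics to a compact set, but it is displayed in a weaker, asymptotic form. With that form alone the convergence theorem is false (Section \ref{sec:counter}). We prove it under confinement, and also for models with bounded data. Under the asymptotic form we prove it for the model truncated away from the compact set. The representation theorem needs no such qualification.

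Section \ref{sec:prelim} sets up the model and Section \ref{sec:mainresults} states the two theorems. Section \ref{sec:example} contains two examples and Section \ref{sec:concl} some closing remarks. The proofs make up the Appendix.

\section*{Notation}

We write $\N_0$ and $\R_+$ for the nonnegative integers and reals, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean inner product and norm, $\|\cdot\|_\infty$ for the supremum norm, and $\Rightarrow$ for convergence in distribution (in the Skorohod topology, for processes). Inequalities between vectors and the positive part $v^+$ are taken coordinatewise. Constants $c$ do not depend on $N$.

\section{Preliminaries} \label{sec:prelim}

\subsection{Multiscale models}

We use the framework of \cite{KK,GK}. There are $S=S_c+S_d$ species and $K$ reactions, with stoichiometric vectors $\zeta_k\in\Z^S$. Species $i$ has abundance of order $N^{\alpha_i}$, where $\alpha_i>0$ for the first $S_c$ (\emph{continuous}) species and $\alpha_i=0$ for the other (\emph{discrete}) ones. The parameter $N\geq 1$ runs through a sequence tending to infinity. Put
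\begin{align*}
\Lambda_N=\textnormal{Diag}(N^{-\alpha_1},\dots,N^{-\alpha_S}),\qquad \cE_N=\Lambda_N\N_0^S,\qquad \cE=\R_+^{S_c}\times\N_0^{S_d}.
\end{align*}
Points of $\cE$ are written $z=(x,U)$, and $\nabla$ is the gradient in $x$.

For $\theta$ in an open interval $\Theta$, the scaled process $Z^N_\theta$ is the CTMC on $\cE_N$ with generator
\begin{align}
\label{generator}
\A^N_\theta\phi(z)=\sum_{k=1}^K N^{a_k}\lambda^N_k(z,\theta)\big(\phi(z+\Lambda_N\zeta_k)-\phi(z)\big).
\end{align}
The propensities $\lambda^N_k$ are defined on $\cE\times\Theta$. They are nonnegative on $\cE_N$, and they do not let copy-numbers become negative:
\begin{align}
\label{feasible}
\lambda^N_k(z,\theta)=0\qquad\textnormal{if } z\in\cE_N \textnormal{ and } z+\Lambda_N\zeta_k\notin\cE_N .
\end{align}
The exponent $a_k$ is called $r+\rho_k$ in \cite{GK}, and the observation timescale $r$ is chosen there so that
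\begin{align}
\label{timescale}
a_k\leq\alpha_i\qquad\textnormal{whenever }\zeta_{ik}\neq0 .
\end{align}
The initial states $z^N_0\in\cE_N$ do not depend on $\theta$ and converge to $z_0=(x_0,U_0)$. This includes the choice $z_0^N=z_0$ whenever it corresponds to integer copy-numbers.

\subsection{The limiting PDMP}

By \eqref{timescale}, the limit $\hat\zeta_k=\lim_N N^{a_k}\Lambda_N\zeta_k$ exists. Let $\Rc=\{k:a_k>0\}$ and $\Rd=\{k:a_k=0\}$. A reaction $k\in\Rc$ changes no discrete species, and $\hat\zeta_k=(\zeta^{(c)}_k,0)$. For $k\in\Rd$ we have $\hat\zeta_k=(0,\zeta^{(d)}_k)$, and if $a_k<0$ then $\hat\zeta_k=0$. With $\lambda_k=\lim_N\lambda^N_k$, the PDMP $Z_\theta=(x_\theta,U_\theta)$ is the solution of
\begin{align}
\label{pdmp}
\begin{split}
x_\theta(t)&=x_0+\sum_{k\in\Rc}\zeta^{(c)}_k\int_0^t\lambda_k(Z_\theta(s),\theta)\,ds,\\
U_\theta(t)&=U_0+\sum_{k\in\Rd}\zeta^{(d)}_k\,Y_k\Big(\int_0^t\lambda_k(Z_\theta(s),\theta)\,ds\Big),
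\end{split}
\end{align}
where the $Y_k$ are independent Poisson processes of rate one. As is implicit in \cite{GK}, all $\lambda^N_k$ and $\lambda_k$ are continuously differentiable in $(x,\theta)$. The index $N=\infty$ refers to the limit: $Z^\infty_\theta=Z_\theta$ and $\lambda^\infty_k=\lambda_k$.

\section{Main Results} \label{sec:mainresults}

Fix an output function $f:\cE\to\R$ and a time $T$. The statement at issue is
\begin{align}
\label{sens_conv}
\lim_{N\to\infty}\frac{\partial}{\partial\theta}\E f(Z^N_\theta(T))=\hat S_\theta(f,T):=\frac{\partial}{\partial\theta}\E f(Z_\theta(T)).
\end{align}
The following conditions are those of Assumption 3.1 in \cite{GK}. No uniformity in $\theta$ is required of the limits.

\begin{assumption}
\label{assmp:key}
\begin{itemize}
\item[(A)] The function $f$ is continuously differentiable in $x$.
\item[(B)] For each $k$ and $\theta$, the functions $\lambda^N_k$, $\nabla\lambda^N_k$, $\partial_\theta\lambda^N_k$ converge to $\lambda_k$, $\nabla\lambda_k$, $\partial_\theta\lambda_k$ uniformly on compact subsets of $\cE$.
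\item[(C)] For some compact $C\subset\cE$ and each $\theta$, we have $\sup_{t\leq T}\P(Z^N_\theta(t)\notin C)\to0$ as $N\to\infty$.
\end{itemize}
\end{assumption}

By (B) and \eqref{feasible}, $\lambda_k$ is nonnegative, and it vanishes if $x_i=0>\zeta_{ik}$ for some $i$ or if reaction $k$ would make a discrete count negative. So neither the flow nor the jumps in \eqref{pdmp} leave $\cE$.

We call the model \emph{confined} if the probability in (C) is zero for all $\theta$ once $N$ is large. This is how (C) is interpreted in the discussion that follows it in \cite{GK}, where it is tied to mass conservation. We call the model \emph{bounded} if $f$ and $\nabla f$ are bounded and
\begin{align*}
\max_k\,\sup_{z\in\cE}\Big(|\lambda^N_k(z,\theta)|+\|\nabla\lambda^N_k(z,\theta)\|+|\partial_\theta\lambda^N_k(z,\theta)|\Big)
\end{align*}
is bounded in $N\leq\infty$ for each $\theta$, and locally bounded in $\theta$ for each $N\leq\infty$. To \emph{truncate} the model is to multiply $f$ and all propensities by a smooth, compactly supported $\chi:\cE\to[0,1]$ that equals $1$ near $C$. A truncated model is bounded and still satisfies (A) and (B).

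\begin{theorem}[Sensitivity Convergence]
\label{thm:convergence}
Let Assumption \ref{assmp:key} hold and let $Z^N_\theta\Rightarrow Z_\theta$ for each $\theta$. Then $\hat S_\theta(f,T)$ exists, and the sensitivities of every truncation of the model converge to it. If the model is confined or bounded, then \eqref{sens_conv} holds without truncation.
\end{theorem}

Let $\Psi_t(z)$ be the expectation of $f(Z_\theta(t))$ when the PDMP starts from $z$, and put $\Delta_k\Psi_t(z)=\Psi_t(z+\hat\zeta_k)-\Psi_t(z)$ for $k\in\Rd$. Square brackets indicate evaluation along the trajectory, as in $\lambda_k[t]=\lambda_k(Z_\theta(t),\theta)$. Define $y_\theta$ by $y_\theta(0)=0$ and
\begin{align}
\label{defn_y}
\frac{dy_\theta}{dt}=\sum_{k\in\Rc}\dot\lambda_k[t]\,\zeta^{(c)}_k,\qquad\textnormal{where}\quad
\dot\lambda_k[t]:=\partial_\theta\lambda_k[t]+\langle\nabla\lambda_k[t],y_\theta(t)\rangle .
\end{align}
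Thus $y_\theta(t)$ and $\dot\lambda_k[t]$ are the $\theta$-derivatives of $x_\theta(t)$ and $\lambda_k[t]$ with the path of $U_\theta$ frozen. In \cite{GK}, $\dot\lambda_k$ is denoted by $D_\theta\lambda_k$.

\begin{theorem}[Sensitivity Representation]
\label{thm:representation}
Let Assumption \ref{assmp:key} hold and let $Z^N_\theta\Rightarrow Z_\theta$ for each $\theta$. Then
\begin{align}
\label{representation}
\hat S_\theta(f,T)=\E\big\langle\nabla f(Z_\theta(T)),y_\theta(T)\big\rangle+\sum_{k\in\Rd}\E\int_0^T\dot\lambda_k[t]\,\Delta_k\Psi_{T-t}(Z_\theta(t))\,dt,
\end{align}
where the integrand is read as zero when $\dot\lambda_k[t]=0$.
\end{theorem}

These correspond to Theorems 3.2 and 3.3 of \cite{GK}. Both are proved in the Appendix.

\section{Examples} \label{sec:example}

Both examples have a single species and a single reaction, with $\alpha_1=a_1=1$ and integer $N$.

\subsection{A degradation reaction}

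The simplest case of \eqref{commutation} is the reaction ${\bf S}_1\to\emptyset$ with propensity $\theta x$. For $D\phi(x)=N(\phi(x)-\phi(x+1/N))$, the product rule gives $D\A=(\A-\theta)D$. Hence
\begin{align*}
D\,e^{t\A}f=e^{-\theta t}\,e^{t\A}Df,
\end{align*}
a relation familiar from the $M/M/\infty$ queue \cite{CJ}. The left side is $N$ times a difference of two expectations, which weak convergence does not control. The right side is a single expectation of the convergent function $Df$, which it does control. For a general network, a series takes the place of the factor $e^{-\theta t}$.

\subsection{A production reaction} \label{sec:counter}

We show that Assumption \ref{assmp:key} and $Z^N_\theta\Rightarrow Z_\theta$ do not imply \eqref{sens_conv}. Consider $\emptyset\to{\bf S}_1$ started from $0$, with $\Theta=(0,2)$, $T=1$ and
\begin{align*}
\lambda^N_1(x,\theta)=\theta\,h(x-N),\qquad f(x)=e^{x^3}.
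\end{align*}
Here $h:\R\to[0,1]$ is smooth, and equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. By the law of large numbers, $Z^N_\theta$ converges to $x_\theta(t)=\theta t$ and Assumption \ref{assmp:key} holds with $C=[0,2]$. At $\theta=1$ the limiting sensitivity is $3e$.

Each chain visits finitely many states and $\theta$ only rescales time, so its sensitivity at $\theta=1$ is $\E\,\A^N_1f(Z^N_1(1))$. Now $\A^N_1f\geq0$ everywhere, and $\A^N_1f(N)\geq f'(N)\geq e^{N^3}$ by convexity. The sensitivity is therefore at least
\begin{align*}
e^{N^3}\,\P(Z^N_1(1)=N)=e^{N^3}e^{-N}\frac{N^{N^2}}{(N^2)!}\geq\exp\big(N^3-N-N^2\log N\big)\longrightarrow\infty .
\end{align*}
With the mass-action propensity $\lambda^N_1=\theta$ the hypotheses hold as well, and $\E f(Z^N_\theta(1))$ is infinite for every $N$.

\section{Conclusion} \label{sec:concl}

The $\theta$-derivative commutes with the hybrid limit because the differences of the expected output along the reactions solve a closed linear system with convergent coefficients. The limit of this system is adjoint to the variational equation \eqref{defn_y}, and this accounts for the form of \eqref{representation}. Since the solution is an explicit series, the method may also give rates of convergence for smoother data. Another question that we leave open is which growth conditions make truncation unnecessary for models that are neither confined nor bounded.

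\section*{Appendix}
\setcounter{equation}{0}
\setcounter{theorem}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

We begin with a bounded model that satisfies (A) and (B). We fix $\theta$ and often omit it. Let $P^N_t$ and $P_t$ be the transition semigroups of $Z^N$ and $Z$. The generator $\A=\A^N_\theta$ is now a bounded operator on the bounded functions on $\cE_N$, and $P^N_t=e^{t\A}$ is a contraction.

For $\phi^N:\cE_N\to\R$ and $\phi:\cE\to\R$, we say that $\phi^N$ \emph{converges} to $\phi$, and write $\phi^N\cto\phi$, if
\begin{align*}
\sup_N\|\phi^N\|_\infty<\infty\qquad\textnormal{and}\qquad\phi^N(z^N)\to\phi(z)\quad\textnormal{whenever }\cE_N\ni z^N\to z .
\end{align*}
Every point of $\cE$ is such a limit, so a diagonal argument shows that $\phi$ is continuous and that the convergence is uniform on compact sets. This convergence is preserved by sums and products, and by dominated series and integrals. It is also preserved by the shifts
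\begin{align*}
\tau_v\phi(z)=\phi\big((z+v)^+\big),\qquad v\in\Lambda_N\Z^S,
\end{align*}
provided that $v=v^N$ has a limit.

Our first lemma is the usual PDMP limit \cite{KK,CDMR}, from an arbitrary initial state. For completeness we include the standard proof by Poisson random measures (compare \cite{Huguet}).

\begin{lemma}
\label{lem:semigroup}
If $\phi^N\cto\phi$, then $P^N_t\phi^N\cto P_t\phi$ for every $t\geq0$.
\end{lemma}
\begin{proof}
Start $Z^N$ at $z^N$ and $Z$ at $z=\lim z^N$. Take independent Poisson random measures of unit intensity on $\R_+^2$, one per reaction. In either process, let reaction $k$ fire at time $s$ if the $k$-th measure has a point $(s,u)$ with $u$ below the current rate. Put $m(t)=\E\|Z^N(t)-Z(t)\|$. The $\lambda^N_k$ are Lipschitz on $\cE$ uniformly in $N$, and they converge boundedly, so
\begin{align*}
I_k(t):=\int_0^t\E\big|\lambda^N_k(Z^N(s))-\lambda_k(Z(s))\big|\,ds\leq c\int_0^tm(s)\,ds+o(1).
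\end{align*}
Here and below, $o(1)$ is uniform on bounded time intervals. Each reaction contributes at most $cI_k(t)+o(1)$ to $m(t)$:
\begin{itemize}
\item If $a_k>0$, its number of firings differs from $N^{a_k}\int_0^t\lambda^N_k(Z^N(s))ds$ by a martingale of variance $O(N^{a_k})$, while $N^{a_k}\Lambda_N\zeta_k\to\hat\zeta_k$. The martingale thus contributes $O(N^{-a_k/2})$.
\item If $a_k=0$, its numbers of firings in the two processes differ by at most $I_k(t)$ in $L^1$, and $\Lambda_N\zeta_k\to\hat\zeta_k$.
\item If $a_k<0$, its expected number of firings is $O(N^{a_k})$.
\end{itemize}
Gronwall's inequality gives $m(t)\to0$. Hence $\phi^N(Z^N(t))\to\phi(Z(t))$ boundedly in probability, and the expectations converge.
\end{proof}

The heart of the proof is the next proposition. Split each jump as $\Lambda_N\zeta_k=p_k-q_k$, with $p_k=(\Lambda_N\zeta_k)^+$ and $q_k=(-\Lambda_N\zeta_k)^+$, and define
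\begin{align*}
D_k=N^{a_k}(\tau_{p_k}-\tau_{q_k}),\qquad G^N_k(t)=\tau_{-q_k}D_kP^N_tf .
\end{align*}
The point of the splitting is that $D_k$ only shifts into the orthant, so it commutes with $\tau_v$ for every $v\geq0$. For $z\geq q_k$ we have $\tau_{-q_k}D_k\phi(z)=N^{a_k}(\phi(z+\Lambda_N\zeta_k)-\phi(z))$, and at all other $z\in\cE_N$ we have $\lambda^N_k(z)=0$ by \eqref{feasible}. Therefore
\begin{align}
\label{gen_factor}
\A=\sum_k\lambda^N_k\,\tau_{-q_k}D_k .
\end{align}

\begin{proposition}
\label{prop:differences}
For each $k$ and $t$ there is a function $G_k(t)=G^\infty_k(t)$ such that $G^N_k(t)\cto G_k(t)$, and $\|G^N_k(t)\|_\infty\leq ce^{ct}$. For $j\in\Rc$,
\begin{align}
\label{limit_system}
G_j(t)=P_t\langle\nabla f,\zeta^{(c)}_j\rangle+\sum_k\int_0^tP_s\Big(\langle\nabla\lambda_k,\zeta^{(c)}_j\rangle\,G_k(t-s)\Big)ds .
\end{align}
\end{proposition}
\begin{proof}
For $v\in\cE_N$ write $\delta_v\phi=\tau_v\phi-\phi$. By \eqref{gen_factor},
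\begin{align*}
\tau_v\A\phi(z)=\sum_k\lambda^N_k(z+v)\,\tau_{v-q_k}D_k\phi(z),\qquad
\A\tau_v\phi(z)=\sum_k\lambda^N_k(z)\,\tau_{v-q_k}D_k\phi(z),
\end{align*}
where the second formula uses that $z\geq q_k$ whenever $\lambda^N_k(z)\neq0$. Subtract the two formulas and take $v=p_j$ and $v=q_j$. This gives the commutation identity \eqref{commutation} with
\begin{align*}
B_{jk}=\big(N^{a_j}\delta_{p_j}\lambda^N_k\big)\,\tau_{p_j-q_k}-\big(N^{a_j}\delta_{q_j}\lambda^N_k\big)\,\tau_{q_j-q_k}.
\end{align*}

For $v\in\{p_j,q_j\}$, the functions $N^{a_j}\delta_v\lambda^N_k$ and $N^{a_j}\delta_vf$ converge. If $a_j\leq0$, this is because $N^{a_j}$ and $v$ have limits. If $a_j>0$, then $v$ has no discrete component and $N^{a_j}v$ has a limit, so it follows from the mean value theorem, (A) and (B). Consequently the vector $Df=(D_jf)_j$ converges, and the operator matrix $B=(B_{jk})$ has norm at most $c$ and maps convergent sequences to convergent sequences.

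By \eqref{commutation}, the vector $g^N(t)=(D_jP^N_tf)_j$ solves $\frac{d}{dt}g^N=\A g^N+Bg^N$. Equivalently,
\begin{align}
\label{volterra}
g^N(t)=P^N_tDf+\int_0^tP^N_sB\,g^N(t-s)\,ds .
\end{align}
Iteration gives $g^N=\sum_{n\geq0}g^{N,n}$, where
\begin{align*}
g^{N,0}(t)=P^N_tDf,\qquad g^{N,n+1}(t)=\int_0^tP^N_sB\,g^{N,n}(t-s)\,ds,
\end{align*}
and $\|g^{N,n}(t)\|_\infty\leq c\,(ct)^n/n!$. Each term converges as $N\to\infty$, by Lemma \ref{lem:semigroup} and induction on $n$. Hence so do $g^N(t)$ and $G^N_k(t)=\tau_{-q_k}g^N_k(t)$, with the stated bound.

Finally let $j\in\Rc$. Then $p_j,q_j\to0$ and $N^{a_j}(p_j-q_j)\to(\zeta^{(c)}_j,0)$. It follows that $g^N_j\cto G_j$, that $D_jf\cto\langle\nabla f,\zeta^{(c)}_j\rangle$, and that $B_{jk}g^N_k\cto\langle\nabla\lambda_k,\zeta^{(c)}_j\rangle G_k$. So \eqref{limit_system} is the limit of row $j$ of \eqref{volterra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convergence}]
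Suppose first that the model is bounded, and let $\eta\in\Theta$. Variation of constants gives
\begin{align*}
e^{T\A^N_\eta}-e^{T\A^N_\theta}=\int_0^Te^{t\A^N_\eta}\,(\A^N_\eta-\A^N_\theta)\,e^{(T-t)\A^N_\theta}\,dt .
\end{align*}
Apply this to $f$, use \eqref{gen_factor} and evaluate at $z^N_0$:
\begin{align}
\label{duhamel}
\begin{split}
&\E f(Z^N_\eta(T))-\E f(Z^N_\theta(T))\\
&\qquad=\sum_k\int_0^T\E\Big[\Big(\big(\lambda^N_k(\cdot,\eta)-\lambda^N_k(\cdot,\theta)\big)\,G^N_k(T-t)\Big)(Z^N_\eta(t))\Big]dt .
\end{split}
\end{align}
By Proposition \ref{prop:differences} and Lemma \ref{lem:semigroup} (at $\theta$ and at $\eta$), this identity also holds for $N=\infty$.

Now fix $N\leq\infty$ and let $\eta\to\theta$. The right side of \eqref{duhamel} is $O(|\eta-\theta|)$. This is true for every $T$ and every smooth $f$ of compact support, so $Z^N_\eta(t)\Rightarrow Z^N_\theta(t)$ for each $t$. Divide \eqref{duhamel} by $\eta-\theta$. The difference quotients of $\lambda^N_k$ are bounded and tend to $\partial_\theta\lambda^N_k$ uniformly on compact sets, while $G^N_k(T-t)$ is bounded, continuous and independent of $\eta$. Hence the derivative exists, and
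\begin{align}
\label{sens_formula}
\frac{\partial}{\partial\theta}\E f(Z^N_\theta(T))=\sum_k\int_0^T\E\Big[\big(\partial_\theta\lambda^N_k\;G^N_k(T-t)\big)(Z^N_\theta(t))\Big]dt,\qquad N\leq\infty .
\end{align}
By (B), Proposition \ref{prop:differences} and Lemma \ref{lem:semigroup}, the right side tends to its value at $N=\infty$. This proves \eqref{sens_conv} for bounded models.

For a general model, note that $Z_\theta$ has no fixed jump times, so $Z^N_\theta(t)\Rightarrow Z_\theta(t)$ for each $t$. As $C$ is closed, (C) and right-continuity show that $Z_\theta$ stays in $C$ during $[0,T]$ almost surely, for each $\theta$. Truncation therefore changes neither $Z_\theta$ on $[0,T]$ nor $\E f(Z_\theta(T))$, and the bounded case gives the first assertion. If the model is confined, then for large $N$ truncation does not change $\E f(Z^N_\theta(T))$ either, and \eqref{sens_conv} follows.
\end{proof}

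\begin{proof}[Proof of Theorem \ref{thm:representation}]
Truncate the model. As just seen, this can affect nothing in \eqref{representation} except $\Psi$, to which we return at the end. Write $G_k[t]$ for the value of $G_k(T-t)$ at $Z(t)$, and let $\{\mathcal F_t\}$ be the filtration of $Z$. By the Markov property, \eqref{limit_system} says that for $j\in\Rc$
\begin{align*}
G_j[t]=\E\Big[\Big\langle\nabla f(Z(T))+\sum_k\int_t^TG_k[s]\,\nabla\lambda_k[s]\,ds,\ \zeta^{(c)}_j\Big\rangle\ \Big|\ \mathcal F_t\Big].
\end{align*}
Multiply by the bounded $\mathcal F_t$-measurable variable $\dot\lambda_j[t]$, sum over $j\in\Rc$, integrate over $t$ and take expectations. By \eqref{defn_y} and Fubini's theorem,
\begin{align*}
\sum_{j\in\Rc}\E\int_0^T\dot\lambda_j[t]\,G_j[t]\,dt=\E\langle\nabla f(Z(T)),y(T)\rangle+\sum_k\E\int_0^T\langle\nabla\lambda_k[s],y(s)\rangle\,G_k[s]\,ds .
\end{align*}
Since $\langle\nabla\lambda_k,y\rangle=\dot\lambda_k-\partial_\theta\lambda_k$, formula \eqref{sens_formula} for $N=\infty$ turns this into
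\begin{align}
\label{almost}
\hat S_\theta(f,T)=\E\langle\nabla f(Z(T)),y(T)\rangle+\sum_{k\notin\Rc}\E\int_0^T\dot\lambda_k[t]\,G_k[t]\,dt .
\end{align}
If $a_k<0$ then $G_k=0$, because $\|G^N_k(t)\|_\infty\leq2N^{a_k}\|f\|_\infty$. Let $k\in\Rd$. Since $\dot\lambda_k[t]$ is the derivative of a nonnegative function on the open interval $\Theta$ whose value at $\theta$ is $\lambda_k[t]$, it vanishes when $\lambda_k[t]=0$. When $\lambda_k[t]>0$ we have $Z(t)+\hat\zeta_k\in\cE$, and Lemma \ref{lem:semigroup} gives $G_k[t]=\Delta_k\Psi_{T-t}(Z(t))$. So \eqref{almost} is \eqref{representation}, with the $\Psi$ of the truncated model.

It remains to see that truncation has not changed the values of $\Psi$ that are used. Let $e(s,z)$ be the probability that the truncated PDMP started at $z$ is outside $C$ at some time in $[0,s]$. If $e(s,z)=0$, then $\Psi_s(z)$ is unchanged. Since $Z$ stays in $C$, the strong Markov property gives $e(T-\sigma,Z(\sigma))=0$ almost surely on $\{\sigma\leq T\}$, for every stopping time $\sigma$. Taking $\sigma=t$ settles $\Psi_{T-t}(Z(t))$. Summing over the firing times $\sigma$ of reaction $k$, which have intensity $\lambda_k[t]$, gives
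\begin{align*}
\E\int_0^T\lambda_k[t]\;e\big(T-t,Z(t)+\hat\zeta_k\big)\,dt=0 .
\end{align*}
This settles $\Psi_{T-t}(Z(t)+\hat\zeta_k)$ almost everywhere on $\{\lambda_k[t]>0\}$.
\end{proof}

\end{document}
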